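\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\cB}{{\mathcal B}_g(r)}
\newcommand{\cH}{{\mathcal H}_g(r)}
\newcommand{\cC}{{\mathcal C}({\mathcal L})}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Opers and connections on the theta bundle]{Opers and connections on the
theta line bundle via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{14H60, 14D21, 53D30}

\keywords{Oper, Szeg\H{o} kernel, theta divisor, holomorphic connection, torsor}


\begin{abstract}
Let $\cB$ parametrize compact Riemann surfaces of genus $g\geq 2$ together with a
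theta characteristic and a stable vector bundle of rank $r$ and degree zero.
Biswas, Hurtubise and Roubtsov introduced a space $\cH$ of classes of opers over
$\cB$, and identified it with the $T^*\cB$--torsor of connections on the theta
line bundle. We make the torsor structure of $\cH$ precise and give a short
proof of this identification. One residue computation determines the order and
the leading coefficient of the pole of the Szeg\H{o} kernel along the theta
divisor. The isomorphism and the symplectic structure of $\cH$ follow at once.
Neither the determinant of cohomology nor any global property of the moduli
space is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix integers $g\geq 2$ and $r\geq 1$. On a compact connected Riemann surface $X$
of genus $g$, the holomorphic connections on stable bundles of rank $r$ and
degree zero form a torsor for the cotangent bundle of the moduli space of these
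bundles. This torsor is isomorphic to the torsor of connections on the theta line
bundle \cite{BB1, BH1, BH2}. Biswas, Hurtubise and Roubtsov \cite{BHR} gave a
version of this statement, in terms of opers, in which $X$ also varies. Our
purpose is to deduce it from the residue theorem.

Write $K$ for the canonical bundle of $X$. The points of the smooth algebraic
orbifold $\cB$ are the triples $(X,K^{1/2},F)$, with $K^{1/2}$ a theta
characteristic and $F$ a stable bundle of rank $r$ and degree zero. Let
${\mathcal D}(F)$ be the set of holomorphic connections on the jet bundle
$J^1(F\otimes K^{-1/2})$, taken modulo automorphisms of that bundle and modulo
translation by $H^0(X,\ad(F)\otimes K^2)$. These sets are the fibers of the
moduli space
$$
\gamma\,:\,\cH\,\longrightarrow\,\cB .
$$
The condition $H^0(X,F\otimes K^{1/2})\neq 0$ defines the theta divisor
$\Theta\subset\cB$, which is given its reduced structure. Put
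${\mathcal L}={\mathcal O}(\Theta)$, and let $\cC$ be the $T^*\cB$--torsor whose
local sections are the connections on $\mathcal L$. Outside $\Theta$ both spaces
have a distinguished section. For $\cC$ it is the de Rham differential $d$, and
for $\cH$ it is a section $\mathbb S$ given by the Szeg\H{o} kernel.

The three theorems below are Theorems 1.1--1.3 of \cite{BHR}, the second in the
sharper form of \cite[Theorem 8.1]{BHR}. The first is obtained in Proposition
\ref{p-torsor} and Corollary \ref{c-symp}.

\begin{theorem}\label{t1}
The space $\cH$ is an algebraic $T^*\cB$--torsor. It carries an algebraic
symplectic form which is compatible with the torsor structure, and which is the
curvature of a connection on a line bundle over $\cH$.
\end{theorem}

The main statement is the following (see Theorem \ref{t-main}).

\begin{theorem}\label{t2}
There is a unique algebraic isomorphism of $T^*\cB$--torsors
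$\cH\longrightarrow\cC$ which takes $\mathbb S$ to $d$ over $\cB\setminus\Theta$.
\end{theorem}

The fibers of $\gamma$ have the following description (see Proposition
\ref{p-oper}).

\begin{theorem}\label{t3}
The set ${\mathcal D}(F)$ is in canonical bijection with the set of second order
holomorphic differential operators $F\otimes K^{-1/2}\to F\otimes K^{3/2}$ with
symbol ${\rm Id}_F$, taken modulo $H^0(X,\ad(F)\otimes K^2)$.
\end{theorem}

One point in these statements needs care. The rule given in
\cite[Proposition 5.1]{BHR} for the action of $T^*\cB$ depends on the connection
chosen to represent a point of ${\mathcal D}(F)$. We define the action by addition
of integral kernels with a simple pole, as for the extended connections of
\cite{BB1}. The space $\cH$, the line bundle $\mathcal L$ and the section
$\mathbb S$ are exactly those of \cite{BHR}. Section \ref{s-comp} makes this
comparison; it is not used in the proofs.

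The argument of \cite{BHR} starts from the theorem for a fixed curve, whose proof
in \cite{BH1, BH2} involves the Narasimhan--Seshadri theorem and the Quillen metric.
It then uses the Picard group of the moduli space of bundles, the involution
$F\mapsto F^*$, and the Beauville--Narasimhan--Ramanan computation of the sections
of the theta bundle. In the language of kernels the result is older. Beilinson and
Schechtman \cite{BS} described the Atiyah algebra of the determinant of cohomology
by their trace complex. The work closest to ours is that of Ben-Zvi and Biswas
\cite{BB1}, from which we take the idea of matching the poles of two sections along
$\Theta$. They work with the determinant line bundle and its theta function, take as
known the identification of that bundle with ${\mathcal O}(\Theta)$ and the
description of the smooth locus of $\Theta$, and leave aside the case $g=r=2$. For
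a fixed curve, the pole of the Szeg\H{o} kernel was studied by Fay \cite{Fa}. His
method is adapted to Cauchy kernels in \cite[Section 8]{BeNR}, using deformations
for which a certain pairing is nondegenerate.

The simplification here is that nothing has to be known in advance about
$\Theta$, beyond its being a divisor, or about the pole. We multiply the
Szeg\H{o} kernel by the unknown power $t^k$ of a local equation of $\Theta$ that
clears the pole, and differentiate once in the moduli direction. The residue
theorem then gives the identity \eqref{e-key}. It shows at one stroke that $k=1$,
that $h^0(F\otimes K^{1/2})=1$ at a general point of $\Theta$, and that the leading
coefficient of $\mathbb S$ is $-dt$. Deformations of the curve and of the bundle
are treated together, for all $g\geq 2$ and $r\geq 1$.

\section{Opers, differential operators and integral kernels}\label{s-oper}

Take a point $(X,K^{1/2},F)$ of $\cB$, and put
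$$
V\,=\,F\otimes K^{-1/2},\qquad E\,=\,F\otimes K^{1/2},\qquad
E^\vee\,=\,E^*\otimes K .
$$
We denote by $\ad(F)\subset\End(F)$ the trace-free part. By stability, the global
endomorphisms of $F$ are scalars and $H^0(X,\End(F)\otimes K^{-1})=0$. Hence, by
Serre duality,
\begin{equation}\label{e-van}
H^1(X,\End(F)\otimes K^2)\,=\,0\,=\,H^1(X,\ad(F)\otimes K^2).
\end{equation}
Local formulas refer to a coordinate $z$, a choice of $\sqrt{dz}$ and a frame of
$F$, and $\partial=d/dz$. The dictionary of this section is of a standard kind
(compare \cite{HS} and \cite[Section 2]{BB2}); we prove what we need.

\subsection{Connections and differential operators}

Consider the jet sequence
$$
0\,\longrightarrow\, V\otimes K\,\stackrel{\iota}{\longrightarrow}\, J^1(V)
\,\stackrel{q}{\longrightarrow}\, V\,\longrightarrow\, 0
$$
and the operator $j:V\to J^1(V)$ taking a section to its jet. Locally
$j(u)=(u,u')$, $q(u,w)=u$ and $\iota(w)=(0,w)$. We keep the names $\iota$ and $q$
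after tensoring with $K$. A section $\beta$ of $\End(F)\otimes K^2$ acts on the
connections on $J^1(V)$ by $D\mapsto D+\iota\beta q$. For trace-free $\beta$ these
are the translations in the definition of ${\mathcal D}(F)$. A second order
operator $V\to V\otimes K^2$ is called \emph{monic} if its symbol is ${\rm Id}_F$.

\begin{proposition}\label{p-oper}
Holomorphic connections on $J^1(V)$, up to automorphisms of $J^1(V)$, are in
canonical bijection with monic operators $L$. Adding $\iota\beta q$ to a connection
adds $\beta$ to $L$. In particular, Theorem \ref{t3} holds.
\end{proposition}

\begin{proof}
Write a connection locally as
$$
D\,=\,\partial+\begin{pmatrix}\alpha&c\\ a_0&a_1\end{pmatrix}.
$$
The global operator $qDj:V\to V\otimes K$ equals $(1+c)\partial+\alpha$. Its symbol
$1+c$ is an endomorphism of $V$, hence a scalar. This scalar vanishes, because
otherwise a multiple of $qDj$ would be a holomorphic connection on $V$, whereas
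$\deg V=r(1-g)\neq 0$. So $c=-1$ for every $D$, and
$\alpha\in H^0(X,\End(F)\otimes K)$. The equation $Dj=\iota L$ gives a bijection
between the connections with $\alpha=0$ and the monic operators; locally
$L=\partial^2+a_1\partial+a_0$.

An automorphism of $J^1(V)$ preserves $V\otimes K$, since there is no nonzero
homomorphism $V\otimes K\to V$. It acts by scalars on $V\otimes K$ and on $V$.
Conjugating $D$ by it multiplies $c$ by the ratio of these scalars, so they are
equal. Thus the automorphisms are the nonzero multiples of $1+\iota nq$, with
$n\in H^0(X,\End(F)\otimes K)$. Conjugation by $1+\iota nq$ replaces $\alpha$ by
$\alpha+n$, so each orbit contains exactly one connection with $\alpha=0$. Finally,
$\iota\beta q$ commutes with these automorphisms, and adding it changes $a_0$ to
$a_0+\beta$.
\end{proof}

\subsection{Integral kernels}

Let $\Delta\subset X\times X$ be the diagonal. By a \emph{kernel} we mean a section
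of $(E\boxtimes E^\vee)(\Delta)\vert_{3\Delta}$. Let $x,y$ be the two copies of the
coordinate $z$. Omitting the factor $\sqrt{dx}\sqrt{dy}$, a kernel has the local form
\begin{equation}\label{e-ker}
s\,=\,\frac{s_{-1}(y)}{x-y}+s_0(y)+s_1(y)(x-y)
\end{equation}
with matrix coefficients. The \emph{residue} $s_{-1}$ is a section of $\End(F)$, and
$s$ is called \emph{monic} if $s_{-1}={\rm Id}_F$. The kernels with $s_{-1}=s_0=0$
are the sections of $\End(F)\otimes K^2$.

\begin{proposition}\label{p-ker}
The formula
\begin{equation}\label{e-dict}
L\,=\,(\partial-s_0)^2+6s_1-3(s_0'+s_0^2)
\end{equation}
defines a canonical bijection between monic kernels and monic operators on $X$.
Adding $\beta\in H^0(X,\End(F)\otimes K^2)$ to $s$ adds $6\beta$ to $L$. Both sets
are nonempty.
\end{proposition}

\begin{proof}
For a fixed coordinate and frame, \eqref{e-dict} is clearly a bijection with the
stated property. We check that it does not depend on these choices. Let $h$ be an
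invertible local solution of $h'=s_0h$. Then
$$
h(x)h(y)^{-1}\,=\,1+s_0(y)(x-y)+\tfrac12(s_0'+s_0^2)(y)\,(x-y)^2+\cdots,
$$
and $h\circ\partial\circ h^{-1}=\partial-s_0$. So \eqref{e-dict} holds if and only
if, locally, there are matrix functions $h$ and $P$ with
\begin{equation}\label{e-normal}
s\,=\,h(x)\Big(\frac{1}{x-y}+\frac{P(y)}{6}(x-y)\Big)h(y)^{-1},\qquad
L\,=\,h\circ(\partial^2+P)\circ h^{-1}.
\end{equation}
A change of frame multiplies $h$ on the left by the same matrix in both expressions.
For a change of coordinate $w=w(z)$, with Schwarzian derivative
$\sigma=w'''/w'-\frac32(w''/w')^2$, Taylor's formula and the chain rule give the
classical identities
\begin{gather*}
\frac{\sqrt{w'(x)}\sqrt{w'(y)}}{w(x)-w(y)}\,=\,\frac1{x-y}+\frac{\sigma(y)}{12}(x-y)
+O((x-y)^2),\\
(w')^{3/2}\circ\partial_w^2\circ(w')^{1/2}\,=\,\partial_z^2+\frac{\sigma}{2}.
\end{gather*}
Hence in both expressions $h$ is unchanged and $P$ obeys the rule
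$P_z=(w')^2P_w+\sigma/2$. This proves that the bijection is canonical.

The bundle $F$ is indecomposable of degree zero, so it has a holomorphic connection by
Weil's theorem \cite[Proposition 19]{At}. By uniformization, $X$ has an atlas with
M\"obius transition maps, and for these $\sigma=0$. In such coordinates and in flat
frames, the operators $\partial^2$ patch to a global monic operator.
\end{proof}

From now on ${\mathcal D}(F)$ is identified with the set of monic kernels modulo
$H^0(X,\ad(F)\otimes K^2)$. Both bijections above, and their inverses, are
polynomial in the coefficients and their derivatives. The identification therefore
holds in algebraic families.

\section{Deformations and the torsor structure}\label{s-torsor}

We work on an \'etale chart $B$ of $\cB$. It is a smooth variety carrying a family
of curves ${\mathcal X}\to B$ and a vector bundle $\mathcal E$ on $\mathcal X$, with
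fiber $(X,E)$ over the point $b\in B$ under consideration. Our constructions are
canonical, and are unaffected by tensoring $\mathcal E$ with a line bundle from $B$.
So they descend to $\cB$.

\subsection{The cotangent space}

The Atiyah bundle $\At(E)$ consists of the first order operators on $E$ with scalar
symbol. A theta characteristic deforms uniquely with the curve, so the deformations
of $(X,K^{1/2},F)$ are those of $(X,E)$. Thus the Kodaira--Spencer map identifies
$T_bB$ with $H^1(X,\At(E))$ (see \cite[Proposition 4.3]{Ch}), and Serre duality gives
\begin{equation}\label{e-cot}
T^*_bB\,=\,H^0(X,\At(E)^*\otimes K).
\end{equation}

We recall the pairing explicitly. Let $\xi\in T_bB$. In a local trivialization of
the family $({\mathcal X},{\mathcal E})$, differentiation in the direction $\xi$
takes sections of $\mathcal E$ to sections of $E$. An operator over an open subset of
$X$ is called a \emph{lift} of $\xi$ if it differs locally from such a derivative by
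a section of $\At(E)$, applied to the restriction to $X$. The lifts form a torsor for
$\At(E)$, whose class is the Kodaira--Spencer class. For any $p\in X$ there is a lift
$\xi_{\rm out}$ on the affine curve $X\setminus\{p\}$, and a lift $\xi_{\rm in}$ on a
disc around $p$. For $\omega\in H^0(X,\At(E)^*\otimes K)$ we have
\begin{equation}\label{e-pair}
\langle\omega,\xi\rangle\,=\,\Res_p\,\omega(\xi_{\rm out}-\xi_{\rm in}).
\end{equation}
The right side is independent of $p$ and of the lifts by the residue theorem. This
formula fixes our sign convention in \eqref{e-cot}.

\subsection{The action of the cotangent bundle}

A kernel $s$ with zero residue is a section of $(E\boxtimes E^\vee)\vert_{2\Delta}$.
It defines a homomorphism $[s]:\At(E)\to K$: apply the operator in the first
variable, restrict to $\Delta$, and take the trace. In particular,
\begin{equation}\label{e-uv}
[u\boxtimes v](\delta)\,=\,v(\delta u)
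\end{equation}
for sections $u$ of $E$, $v$ of $E^\vee$ and $\delta$ of $\At(E)$. In the notation of
\eqref{e-ker},
$$
[s](f\partial+m)\,=\,\tr(fs_1+ms_0)\,dz ,
$$
where $f$ is a function and $m$ is a matrix. So $s\mapsto[s]$ is a surjection of
sheaves onto $\At(E)^*\otimes K$, and $[s]=0$ exactly when $s$ lies in
$\ad(F)\otimes K^2$.

Let $W$ be the sheaf of kernels with scalar residue, modulo $\ad(F)\otimes K^2$. It
is a vector bundle on $X$ through the second projection, and we have obtained an exact
sequence
\begin{equation}\label{e-W}
0\,\longrightarrow\,\At(E)^*\otimes K\,\longrightarrow\, W\,
\stackrel{\rm res}{\longrightarrow}\,{\mathcal O}_X\,\longrightarrow\,0 .
\end{equation}

\begin{proposition}\label{p-torsor}
The spaces $H^0(X,W)$ form an algebraic vector bundle $\mathcal W$ on $\cB$, which fits
in an exact sequence
$$
0\,\longrightarrow\, T^*\cB\,\longrightarrow\,{\mathcal W}\,
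\stackrel{\rm res}{\longrightarrow}\,{\mathcal O}_{\cB}\,\longrightarrow\,0 ,
$$
and $\cH={\rm res}^{-1}(1)$. Hence $\cH$ is an algebraic $T^*\cB$--torsor.
\end{proposition}

\begin{proof}
By \eqref{e-van}, every global section of $W$ comes from a global kernel. So
${\mathcal D}(F)$ is the set of sections of $W$ with residue $1$. It is nonempty by
Proposition \ref{p-ker}, so \eqref{e-W} remains exact on global sections. By
\eqref{e-cot}, $h^0(W)=\dim B+1$ is constant. By Grauert's theorem
\cite[III, Corollary 12.9]{Ha}, the direct images of the three terms of \eqref{e-W}
are then vector bundles whose fibers are the spaces of global sections. This gives the
stated sequence.
\end{proof}

\section{The canonical section and its pole}\label{s-pole}

If $b\notin\Theta$, then $E$ has no cohomology, because $\chi(E)=0$. By the K\"unneth
formula, $E\boxtimes E^\vee$ has none either. Therefore the residue map
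$$
H^0(X\times X,(E\boxtimes E^\vee)(\Delta))\,\longrightarrow\, H^0(X,\End(F))
$$
is bijective. The \emph{Szeg\H{o} kernel} $S$ is the preimage of ${\rm Id}_F$. The same
argument applies to direct images over $B\setminus\Theta$. So $S$ is an algebraic
section, over $B\setminus\Theta$, of the vector bundle
$({\mathcal E}\boxtimes{\mathcal E}^\vee)(\Delta)$ on
${\mathcal X}\times_B{\mathcal X}$. Restricting it to $3\Delta$ gives a section
$$
{\mathbb S}\,:\,\cB\setminus\Theta\,\longrightarrow\,\cH .
$$

\begin{proposition}\label{p-pole}
Suppose that $\Theta$ has the reduced equation $t=0$ on $B$. Then ${\mathbb S}+dt/t$
extends to a regular section of $\cH$ over $B$.
\end{proposition}

\begin{proof}
It suffices to extend it as a section of the vector bundle $\mathcal W$, since the
residue remains $1$ by continuity. This is a local question, for which subsets of
codimension two can be ignored. So assume that $\Theta$ is smooth and connected. Its
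preimage in ${\mathcal X}\times_B{\mathcal X}$ is then a smooth connected divisor
with equation $t=0$.

Let $k\geq 0$ be the least integer such that $t^kS$ extends across this divisor as a
section of $({\mathcal E}\boxtimes{\mathcal E}^\vee)(\Delta)$. Its residue along
$\Delta$ is $t^k\,{\rm Id}$. For a general point $b\in\Theta$, the restriction $R$ of
$t^kS$ to the fiber $X\times X$ over $b$ is nonzero. Fix such a point, and note that
$h^0(E^\vee)=h^0(E)>0$.

Take any $p\in X$ and $e\in{\mathbb C}^r$. Trivialize the family in an analytic
neighborhood of $p$, by a frame and a fiber coordinate $z$ with $z(p)=0$. Setting the
second variable of $t^kS$ equal to $0$, and applying the result to $e$, we get a
meromorphic section $\widetilde u$ of $\mathcal E$ on the fibers close to $X$. Its only
possible pole is along $z=0$, where
\begin{equation}\label{e-u}
\widetilde u\,=\,\frac{t^k e}{z}+(\text{holomorphic}).
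\end{equation}
Its restriction to $X$ is $u=R(\cdot,p)e$.

Let $v\in H^0(X,E^\vee)$. If $k$ were $0$, the residue theorem for the form $v(u)$
would give $v(p)e=0$ for all $p$, $e$ and $v$, which is absurd. So $k\geq 1$, and $R$
has no pole on $\Delta$. Thus
$$
R\,\in\, H^0(X,E)\otimes H^0(X,E^\vee),\qquad u\,\in\, H^0(X,E).
$$

Now take $\xi\in T_bB$, and let $\xi_{\rm in}$ be the derivative in the chosen
trivialization. By \eqref{e-pair} and \eqref{e-uv},
$$
\langle[u\boxtimes v],\xi\rangle\,=\,\Res_p\, v(\xi_{\rm out}\widetilde u)
-\Res_p\, v(\xi_{\rm in}\widetilde u).
$$
The first residue vanishes, because $v(\xi_{\rm out}\widetilde u)$ is a holomorphic
$1$--form on $X\setminus\{p\}$. The second equals $\xi(t^k)\,v(p)e$ by \eqref{e-u}.
Therefore
\begin{equation}\label{e-key}
[u\boxtimes v]\,=\,-\,(v(p)e)\; d(t^k)\qquad\text{in }\ T^*_bB .
\end{equation}

Choose $p$ and $e$ so that $u\neq 0$. The left side of \eqref{e-key} is then nonzero
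for every $v\neq0$. Indeed, at a point where neither $u$ nor $v$ vanishes, some local
endomorphism $m$ of $E$ has $v(mu)\neq0$. Hence both factors on the right side are
nonzero. As $t(b)=0$, the nonvanishing of $d(t^k)$ forces $k=1$. The nonvanishing of
the other factor says that the linear form $v\mapsto v(p)e$ is injective. So
$H^0(X,E^\vee)$ is spanned by a single section $v$, which we normalize by $v(p)e=1$.
Then $R=u\boxtimes v$, and \eqref{e-key} reads
$$
[R]\,=\,-dt .
$$

Thus $t\,{\mathbb S}+dt$ is a regular section of $\mathcal W$ that vanishes at the
general point of $\Theta$. It is therefore divisible by $t$.
\end{proof}

\section{The isomorphism of torsors and the symplectic form}\label{s-iso}

\subsection{The isomorphism}

Over $\cB\setminus\Theta$ there is exactly one isomorphism of torsors taking
$\mathbb S$ to $d$, namely
\begin{equation}\label{e-iso}
{\mathbb S}+\omega\,\longmapsto\, d+\omega,\qquad\omega\in T^*\cB .
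\end{equation}

\begin{theorem}\label{t-main}
The map \eqref{e-iso} extends uniquely to an algebraic isomorphism of
$T^*\cB$--torsors $\cH\longrightarrow\cC$ over all of $\cB$.
\end{theorem}

\begin{proof}
On a chart where $\Theta$ has the reduced equation $t=0$, the line bundle $\mathcal L$
has the frame $1/t$. The connection $d+dt/t$ annihilates this frame, so it is a regular
section of $\cC$. It is the image under \eqref{e-iso} of ${\mathbb S}+dt/t$, which is a
regular section of $\cH$ by Proposition \ref{p-pole}. These two sections trivialize the
two torsors, and in these trivializations \eqref{e-iso} is the identity map. So it
extends over the chart. The extensions are unique, and hence glue, because the
complement of $\Theta$ is dense.
\end{proof}

\subsection{The symplectic form}

\begin{corollary}\label{c-symp}
The line bundle $\gamma^*{\mathcal L}$ on $\cH$ has a canonical algebraic connection
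whose curvature $\Omega$ is symplectic. The form $\Omega$ is compatible with the torsor
structure, that is,
$$
(s+\omega)^*\Omega\,=\,s^*\Omega+d\omega
$$
for every local holomorphic section $s$ of $\gamma$ and every local holomorphic
$1$--form $\omega$ on $\cB$.
\end{corollary}

\begin{proof}
Identify $\cH\vert_B$ with $T^*B$ by taking ${\mathbb S}+dt/t$ as the zero section,
and let $\lambda_t$ be the Liouville form. For a unit $f$ on $B$ we have
$\lambda_{ft}=\lambda_t-\gamma^*(df/f)$. So the rule
$\nabla(1/t)=\lambda_t\otimes(1/t)$ defines a global connection on
$\gamma^*{\mathcal L}$. Its curvature $d\lambda_t$ is the standard symplectic form of
$T^*B$. The compatibility follows by differentiating
$(s+\omega)^*\lambda_t=s^*\lambda_t+\omega$.
\end{proof}

Under the isomorphism of Theorem \ref{t-main}, $\nabla$ becomes the tautological
connection on the pullback of $\mathcal L$ to $\cC$. So $\Omega$ corresponds to the
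usual symplectic form of $\cC$. This completes the proofs of Theorems
\ref{t1}--\ref{t3}.

\section{Comparison of constructions}\label{s-comp}

\subsection{The canonical section}

In \cite[Section 7]{BHR} a section of $\cH$ is obtained by multiplying
$S\vert_{3\Delta}$ by the square of its normalized trace. The trace is computed in a
frame that is flat for the connection defined by $S\vert_{2\Delta}$. In such a frame
$S\vert_{3\Delta}$ has the form \eqref{e-normal} with $h=1$. Writing
$\overline P=\frac1r\tr P$, the product is
$$
\frac{1}{(x-y)^3}+\frac{P+2\overline P}{6\,(x-y)} .
$$
By Cauchy's formula, the corresponding monic operator is
$\partial^2+\frac13(P+2\overline P)$. It differs from $\partial^2+P$ by a trace-free
term. Hence that section is our $\mathbb S$.

\subsection{The torsor structure}

In \cite[Proposition 5.1]{BHR} a cotangent vector is represented by a homomorphism
$\eta:V\to J^1(V)\otimes K$, and is made to act by $D\mapsto D+\eta q$. Conjugation by
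$1+\iota nq$ changes $\eta q$ by $\iota\, n(q\eta)\,q$. In view of \eqref{e-van}, we
may take $q\eta=n=\phi\cdot{\rm Id}_F$ for a nonzero holomorphic $1$--form $\phi$. Then
$n(q\eta)$ is not trace-free. So, by Proposition \ref{p-oper}, the class of
$D+\eta q$ is determined by the class of $D$ only up to a quadratic differential.

The unambiguous parts of this rule agree with Section \ref{s-torsor} up to normalizing
constants. In both, a quadratic differential translates the operator $L$, and the
restriction of a cotangent vector to $\End(E)\subset\At(E)$ translates the coefficient
$a_1=-2s_0$.

The ambiguity cannot be removed by adding operators instead of kernels. By
\eqref{e-dict}, the constant term of $L$ is $6s_1-4s_0'-2s_0^2$. Take $r=1$ and $s=S$.
The proof of Proposition \ref{p-pole} shows that $ts_0$ and $ts_1$ are regular, and that
$ts_0=uv\neq0$ over a general point of $\Theta$. So the operator attached to
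$\mathbb S$ has a double pole along $\Theta$, whereas $d$ has a simple pole. No
isomorphism that is affine in the coefficients of $L$ can take one to the other.

\end{document}
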